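\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bc}[1]{\boldsymbol{\mathcal{#1}}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dpi}[1]{\partial_{\pi_{#1}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gP}{\bs{\nabla}\Phi}

\begin{document}

\title{Lorentz violation of arbitrary dimension in uniform and general gravitational fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravitational tests of Lorentz invariance with polarized matter rely on Hamiltonians that are truncated in the momentum, in the gravitational potential, and in the dimension of the Lorentz-violating operators. In this work the three truncations are removed. To first order in the coefficients of the Standard-Model Extension, the particle Hamiltonian of a massive Dirac spinor is obtained in closed form. In a general spacetime, and for arbitrary coefficient fields, it contains all terms with at most one derivative of the background. For uniform coefficients in a uniform Newtonian field, it is exact in the potential and in its gradient. The result corrects a redshift factor in the known uniform-field Hamiltonian and shows that changing the altitude of an experiment does not disentangle covariantly constant coefficients. It also identifies the spin-gravity couplings that are observable for a particle held at rest.
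\end{abstract}

\section{Introduction}

Tests of Lorentz invariance are usually interpreted within the Standard-Model Extension (SME), the effective field theory in which Lorentz-violating operators, each multiplied by a coefficient, are added to the Standard Model and to General Relativity \cite{CK,K04}. The available constraints are collected in Ref.~\cite{Tables}. To compare the fermion sector with an experiment, one needs the Hamiltonian for the two spin states of a particle. Without gravity this problem is solved to first order in the coefficients. The Hamiltonian is known for all momenta, both in the minimal sector, where the operators have mass dimension $d\leq4$ \cite{KLane}, and for arbitrary $d$ \cite{KMewes}. Relativistic spin precession in homogeneous backgrounds has also been worked out \cite{BMT}.

Less is known when gravity is present. Kosteleck\'y and Tasson \cite{KT} found the spin-independent nonrelativistic Hamiltonian of the minimal sector in a weak field. Bonder \cite{Bonder} included spin by modeling a uniform Newtonian potential $\Phi$ with an accelerated observer and taking the coefficients to be covariantly constant. His final Hamiltonian is linear in $\Phi$ and quadratic in the momentum. He left open why some of its terms carry the factor $1+3\Phi$ and others $1+\Phi$, and how to treat general static spacetimes and nonminimal operators. Later, Kosteleck\'y and Li constructed the general action \cite{KLi1} and derived the Hamiltonian in the Earth's field for $d\leq5$, to linear order in the metric fluctuation and second order in the momentum \cite{KLi2}. Ye and Xiao \cite{YeXiao} treated part of the minimal sector for slow fermions in the linearized field of a rotating source. Accelerated detectors coupled to a Lorentz-violating scalar were studied recently \cite{BNS}. A Hamiltonian valid for all momenta in an arbitrary gravitational field appears to be available only without the general SME couplings, from the work of Obukhov, Silenko, and Teryaev \cite{OST11,OST13}.

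The goal of this paper is to obtain such a Hamiltonian for every Lorentz-violating operator that is bilinear in a massive Dirac spinor. The main result is Eq.~(\ref{main}). It holds for any $d$, any momentum, and any metric, which may be strong, rotating, or time dependent, and the coefficients may vary in space and time. It is linear in the coefficients, and the only other approximation is the neglect of terms with two or more derivatives of the background. In the setting of Ref.~\cite{Bonder} this last approximation is unnecessary, and the resulting exact expression is Eq.~(\ref{uniform}).

The tools are known ones. Time derivatives are removed by a field redefinition \cite{BKR,Arzt}. Particles are separated from antiparticles by an expansion in gradients, instead of inverse powers of the mass, following Blount and later authors \cite{Blount,LF,PST}. The exactness in a uniform field builds on Foldy's observation that the free Foldy--Wouthuysen transformation \cite{FW} also brings the boost generator to block-diagonal form \cite{Foldy}.

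The Hamiltonian is derived in Sec.~\ref{formalism}, which also contains its nonrelativistic limit, an analysis of its physical terms, and several checks. Experimental consequences are discussed in Sec.~\ref{experiments}, and Sec.~\ref{conclusions} gives the conclusions. Appendix \ref{notation} lists the conventions, Appendix \ref{symbols} proves the rules used to multiply operators, and Appendix \ref{redef} deals with the field redefinition.

\section{Formalism}\label{formalism}

\subsection{Starting point}

The spinor $\psi$ has mass $m>0$ and is treated as a test particle in one-particle quantum mechanics. The metric and the coefficients are prescribed smooth fields. No field equations are imposed on them, so the coefficients may be explicit or may include the fluctuations produced by spontaneous breaking. The action is
\begin{subequations}\label{action}
\begin{align}
I&=\int d^4x\,e\Big[\frac i2\bar\psi\gamma^a\nabla_a\psi-\frac i2(\nabla_a\bar\psi)\gamma^a\psi-m\bar\psi\psi-\rho\Big],\\
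\rho&=\sum_n\frac1{2^n}\sum_{l=0}^n\binom nl(\psi_{a_1\ldots a_l})^\dagger\gamma^0Q^{a_1\ldots a_n}\psi_{a_{l+1}\ldots a_n},\qquad
\psi_{a_1\ldots a_l}=(-i)^l\nabla_{(a_1}\cdots\nabla_{a_l)}\psi.\label{rho}
\end{align}
\end{subequations}
The sum over $n=d-3$ is finite but otherwise arbitrary, and the matrices $\gamma^0Q^{a_1\ldots a_n}(x)$ are Hermitian and totally symmetric in their indices. Every real local bilinear can be written in this way. Indeed, its highest-derivative part takes this form after integrating by parts and commuting derivatives, and the remainder has fewer derivatives of $\psi$, so the argument can be iterated. Any curvatures or derivatives of coefficients generated in the process become part of the $Q^{a_1\ldots a_n}$ of lower rank.

It is convenient to collect the coefficients in a polynomial in a four-momentum $P^a=(\varepsilon,\bs\pi)$,
\begin{equation}\label{Q}
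Q(P)=\sum_nQ^{a_1\ldots a_n}P_{a_1}\cdots P_{a_n}
=\mathcal S+i\mathcal P\gamma_5+\mathcal V_a\gamma^a+\mathcal A_a\gamma_5\gamma^a+\frac12\mathcal T_{ab}\sigma^{ab},
\end{equation}
as is done in flat spacetime \cite{KMewes}. The five functions on the right are real. In the minimal sector, with the conventions of Ref.~\cite{Bonder},
\begin{equation}\label{minimal}
\mathcal S=-e_aP^a,\quad \mathcal P=m_5-f_aP^a,\quad \mathcal V_a=a_a-c_{ab}P^b,\quad
\mathcal A_a=b_a-d_{ab}P^b,\quad \mathcal T_{ab}=H_{ab}-g_{abc}P^c.
\end{equation}
All components refer to the tetrad, so they correspond to the coefficients that carry a caret in Ref.~\cite{Bonder}.

\subsubsection{Background geometry}

Given a foliation by spacelike slices, the metric and the tetrad vectors can be written as
\begin{equation}\label{metric}
ds^2=-N^2dt^2+q_{rs}(dx^r+N^rdt)(dx^s+N^sdt),\qquad
\mathsf e_0=N^{-1}(\partial_t-N^r\partial_r),\qquad \mathsf e_j=\mathsf e_j^r\partial_r.
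\end{equation}
The connection is described by the rates $\bs B_a$ and $\bs R_a$ at which the tetrad is boosted and rotated along $\mathsf e_a$,
\begin{equation}\label{connection}
\nabla_a\mathsf e_0=(B_a)_j\mathsf e_j,\qquad \nabla_a\mathsf e_j=(B_a)_j\mathsf e_0+\epsilon_{ljk}(R_a)_l\mathsf e_k.
\end{equation}
Here $(B_0)_j=g_j=\mathsf e_j\ln N$ is the acceleration of the observers normal to the slices, and $(B_j)_k=K_{jk}=K_{kj}$ is the extrinsic curvature. To describe particles that are supported against gravity, a minimally coupled electrostatic potential energy $U$ is allowed, with force $F_j=-N^{-1}\mathsf e_jU$. Then
\begin{equation}\label{nablapsi}
\nabla_a\psi=D_a\psi+\frac12\bs B_a\cdot\bs\alpha\,\psi+i\delta_a^0\frac UN\psi,\qquad
D_a\psi=\mathsf e_a\psi-\frac i2\bs R_a\cdot\bs\Sigma\,\psi.
\end{equation}

Operators are specified by matrix functions $X(t,x,\bs\pi)$ of the local momentum $\pi_j=\mathsf e_j^rp_r$. The operator $\Op(X)$ is defined by Weyl ordering, in $x^r$ and $p_r=-i\partial_r$, the function
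\begin{equation}\label{Op}
X-\frac14\{\bs R_j\cdot\bs\Sigma,\dpi jX\},
\end{equation}
and $X$ is called its symbol. It is understood that $\bs\Sigma$ becomes $\bs\sigma$ when it acts on a two-component index. The derivative $D_a$ extends to symbols as
\begin{equation}\label{DX}
D_aX=\mathsf e_aX-(\bs R_a\times\bs\pi)_k\dpi kX-\frac i2[\bs R_a\cdot\bs\Sigma,X],
\end{equation}
where $\mathsf e_a$ acts at fixed $\bs\pi$. It annihilates any rotationally invariant matrix function of $\bs\pi$ alone, such as $h_D=\bs\alpha\cdot\bs\pi+\beta m$ and $E=(\bs\pi^2+m^2)^{1/2}$.

The spinor $\chi=q^{1/4}\psi$ has the inner product $(\chi_1,\chi_2)=\int d^3x\,\chi_1^\dagger\chi_2$. For $Q=0$ it obeys
\begin{equation}\label{Dirac}
\mathsf T\chi=\Op(Nh_D+U)\chi,\qquad \mathsf T=i\partial_t+\frac12\{N^r,p_r\}+\frac N2\bs R_0\cdot\bs\Sigma.
\end{equation}
This equation is derived in Appendix \ref{symbols}, together with the rules
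\begin{subequations}\label{rules}
\begin{align}
\Op(X)\Op(Y)&\simeq\Op\Big(XY+\frac i2\big(D_jX\,\dpi jY-\dpi jX\,D_jY\big)\Big),\label{product}\\
[\mathsf T,\Op(X)]&\simeq\Op\Big(iN\big(D_0X-K_{jk}\pi_k\dpi jX\big)\Big).\label{timerule}
\end{align}
\end{subequations}
Throughout, $\simeq$ denotes equality up to terms containing, in total, two or more derivatives of the tetrad, of $U$, and of the coefficients. This is a formal expansion in $1/(EL)$, where $L$ is the proper length or time over which the background changes. It does not require weak fields or small velocities.

\subsubsection{Lorentz-violating perturbation}

The central object is the Hermitian matrix $V=\gamma^0Q$ evaluated at $\varepsilon=E$,
\begin{equation}\label{V}
V=\mathcal S\beta+i\mathcal P\beta\gamma_5+\mathcal V_0+\bc V\cdot\bs\alpha-\mathcal A_0\gamma_5-\bc A\cdot\bs\Sigma
+i\beta\,\bc E\cdot\bs\alpha+\beta\,\bc B\cdot\bs\Sigma,
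\end{equation}
where $\mathcal E_j=\mathcal T_{0j}$ and $\mathcal B_j=\epsilon_{jkl}\mathcal T_{kl}/2$. Three derivatives of $V$ are needed. The derivative $\partial_\varepsilon V$ is taken before setting $\varepsilon=E$, and $\dpi jV$ is taken afterwards. The matrix $\nabla_aV$ is obtained by replacing each coefficient by its spacetime covariant derivative along $\mathsf e_a$.

On the coefficients, $\nabla_a$ and $D_a$ differ by an infinitesimal boost. Since all their indices are contracted, this boost can be transferred to $P^a$ and to the Dirac matrices, which gives
\begin{equation}\label{boost}
D_aV=\nabla_aV+(B_a)_j\Big(E\,\dpi jV+\frac12\{\alpha_j,V\}\Big).
\end{equation}
The signs of the two terms in parentheses can be read from Eq.~(\ref{connection}) using $Q=e_aP^a$ and $Q=a_a\gamma^a$, respectively.

The action (\ref{action}) contains additional time derivatives. As shown in Appendix \ref{redef}, a field redefinition removes them, to first order in the coefficients, and leaves a Hermitian operator $\hat V$ added to the right-hand side of Eq.~(\ref{Dirac}). This operator is characterized by
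\begin{equation}\label{Vhat}
(\chi,\hat V\chi)=\int d^3x\,N\sqrt q\,\rho,
\end{equation}
where $\rho$ is evaluated on the $Q=0$ solution that equals $\chi$ on the slice. It is also shown there that, between particle states,
\begin{equation}\label{Vsymbol}
\hat V\simeq\Op\Big(NV-\frac i4NK_{jk}[\dpi jV,\alpha_k]+\frac{i}{4E}NF_j[\partial_\varepsilon V,\alpha_j]\Big).
\end{equation}

\subsection{Particle Hamiltonian}

\subsubsection{General spacetime}

The free positive-energy spinors are the columns of
\begin{equation}
u=\frac1{\sqrt{2E(E+m)}}\begin{pmatrix}E+m\\ \bs\sigma\cdot\bs\pi\end{pmatrix},
\end{equation}
which satisfies $u^\dagger u=1$, $h_Du=Eu$, and $D_au=0$. Let $\bs v=\bs\pi/E$. Computing $u^\dagger\dpi ju$ directly, and differentiating the eigenvalue equation to get the remaining part, one finds
\begin{equation}\label{du}
\dpi ju=-iu\,r_j+w_j,\qquad \bs r=\frac{\bs\pi\times\bs\sigma}{2E(E+m)},\qquad w_j=\frac{\alpha_j-v_j}{2E}\,u,
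\end{equation}
with $u^\dagger w_j=0$ and $h_Dw_j=-Ew_j$. For any $4\times4$ matrix $Y$, define the $2\times2$ matrices
\begin{equation}\label{mu}
\av Y=u^\dagger Yu,\qquad \mu_j[Y]=\frac i2\big(u^\dagger Yw_j-w_j^\dagger Yu\big)=\frac i{4E}\av{[Y,\alpha_j]}.
\end{equation}

The Lorentz-invariant problem is considered first. Particle states are written as $\chi=\mathcal W\varphi$, where $\varphi$ has two components and $\mathcal W=\Op(u+u_1)$. The requirement is that $\chi$ solves Eq.~(\ref{Dirac}) whenever $\mathsf T\varphi=\Op(NE+U+h_1)\varphi$, with $u_1$ and $h_1$ of first order in derivatives. By Eqs.~(\ref{rules}), this holds identically at zeroth order, and at first order it reads
\begin{equation}
u\,h_1+N(E-h_D)u_1=\frac i2Ng_j(h_D+E)\dpi ju+iN(K_{jk}\pi_k-F_j)\dpi ju.
\end{equation}
Inserting Eq.~(\ref{du}) and separating the two eigenspaces of $h_D$ gives
\begin{equation}\label{u1}
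h_1=-N\bs G\cdot\bs r,\qquad u_1=\frac i{2E}(K_{jk}\pi_k-F_j)w_j,\qquad G_j\equiv F_j-Eg_j-K_{jk}\pi_k.
\end{equation}
The vector $\bs G$ is the total force measured by the normal observers. The choice $u^\dagger u_1=0$ ensures that $\mathcal W^\dagger\mathcal W\simeq1$. Therefore, the Lorentz-invariant Hamiltonian is
\begin{equation}\label{H0}
H_0\simeq\Op\big(NE+U-N\bs G\cdot\bs r\big)-\frac12\{N^r,p_r\}-\frac N2\bs R_0\cdot\bs\sigma.
\end{equation}

At this order, the unperturbed evolution preserves the range of $\mathcal W$ and, being unitary, its orthogonal complement. Hence the parts of $\hat V$ that mix particles and antiparticles affect the amplitudes between particle states only at second order in the coefficients. The particle Hamiltonian is thus $H=H_0+\delta H$ with $\delta H=\mathcal W^\dagger\hat V\mathcal W$.

The symbol of $\delta H$ has three contributions. Placing the symbol in Eq.~(\ref{Vsymbol}) between $u^\dagger$ and $u$ yields
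\begin{subequations}\label{pieces}
\begin{equation}
N\big(\delta h-EK_{jk}\mu_k[\dpi jV]+F_j\mu_j[\partial_\varepsilon V]\big),\qquad \delta h\equiv\av V.
\end{equation}
The correction $u_1$ produces
\begin{equation}
N\big(u^\dagger Vu_1+u_1^\dagger Vu\big)=\frac NE(K_{jk}\pi_k-F_j)\mu_j[V].
\end{equation}
Finally, the derivative terms in Eq.~(\ref{product}) give
\begin{equation}\label{piece3}
\frac i2\big(u^\dagger D_j(NV)\,\dpi ju-\dpi ju^\dagger\,D_j(NV)\,u\big)=\frac12\{r_j,D_j(N\delta h)\}+N\mu_j[D_jV+g_jV].
\end{equation}
\end{subequations}
By Eq.~(\ref{boost}), $D_jV-EK_{jk}\dpi kV=\nabla_jV+K_{jk}\{\alpha_k,V\}/2$. The last term does not contribute to $\mu_j$, because $K_{jk}[\{\alpha_k,V\},\alpha_j]=0$ for symmetric $K_{jk}$. Adding Eqs.~(\ref{pieces}) then leads to the main result,
\begin{equation}\label{main}
\boxed{\;\delta H\simeq\Op\Big(N\delta h+\frac12\{r_j,D_j(N\delta h)\}+N\mu_j\Big[\nabla_jV-\frac{G_j}EV+F_j\,\partial_\varepsilon V\Big]\Big).\;}
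\end{equation}

The matrix elements listed in Appendix \ref{notation} make this expression explicit:
\begin{subequations}\label{explicit}
\begin{align}
\delta h&=\frac mE\mathcal S+\mathcal V_0+\bc V\cdot\bs v-\mathcal A_0\,\bs\sigma\cdot\bs v-\bc A\cdot\av{\bs\Sigma}+\bc B\cdot\av{\beta\bs\Sigma}-\bc E\cdot(\bs v\times\bs\sigma),\label{dh}\\
\bs\mu[V]&=\frac1{2E}\Big(-\mathcal S\,\bs v\times\bs\sigma-\mathcal P\av{\beta\bs\Sigma}+\bc V\times\av{\bs\Sigma}-\bc A\times\bs v-\frac mE\bc E\Big),\label{muV}\\
\av{\bs\Sigma}&=\frac mE\bs\sigma+\frac{\bs\pi(\bs\sigma\cdot\bs\pi)}{E(E+m)},\qquad
\av{\beta\bs\Sigma}=\bs\sigma-\frac{\bs\pi(\bs\sigma\cdot\bs\pi)}{E(E+m)}.\label{spins}
\end{align}
\end{subequations}
The quantities $\mu_j[\nabla_jV]$ and $\mu_j[\partial_\varepsilon V]$ follow from Eq.~(\ref{muV}) by applying $\nabla_j$ or $\partial_\varepsilon$ to $\mathcal S$, $\mathcal P$, $\bc V$, $\bc A$, and $\bc E$. The antiparticle Hamiltonian is obtained by charge conjugation, which replaces $P^a$ by $-P^a$ in Eq.~(\ref{Q}) and reverses the signs of $\mathcal V_a$, $\mathcal T_{ab}$, and $U$.

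\subsubsection{Uniform Newtonian gravitational field}

An accelerated and rotating laboratory in flat spacetime is described by \cite{HehlNi}
\begin{equation}
N=1+\Phi,\qquad \Phi=\bs x\cdot\gP,\qquad N^r=(\bs\Omega\times\bs x)^r,\qquad \mathsf e_j=\partial_j,
\end{equation}
where $\gP$ and $\bs\Omega$ are arbitrary functions of time. In this case $K_{jk}=0$, $\bs R_j=0$, $N\bs R_0=\bs\Omega$, $N\bs g=\gP$, and $\bs\pi=\bs p$. Suppose that $U=0$ and that the tetrad components of the coefficients depend only on $t$. Since the tetrad is parallel along each slice, this includes covariantly constant coefficients. It also includes coefficients that are constant in the laboratory. Equations (\ref{H0}) and (\ref{main}) become
\begin{equation}\label{uniform}
\boxed{\;H=\frac12\big\{1+\gP\cdot(\bs x+\bs r),\,E+\delta h\big\}+\gP\cdot\bs\mu[V]-\bs\Omega\cdot\Big(\bs x\times\bs p+\frac{\bs\sigma}2\Big).\;}
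\end{equation}
To first order in the coefficients, this equation has no corrections. It is understood as an operator identity with $1+\Phi$ continued linearly to all $\bs x$.

The proof has two steps. First, here $u_1=0$, so $\mathcal W=u(\bs p)$, and the operators in Eqs.~(\ref{Dirac}) and (\ref{H0}) are at most linear in $\bs x$. The Weyl product of a function linear in $\bs x$ with a function of $\bs p$ terminates at first order. Thus $\mathcal W$ maps the evolution generated by $H_0$ exactly to that of Eq.~(\ref{Dirac}).

Second, Eq.~(\ref{Vhat}) can be evaluated without approximation. Each slice is a hyperplane on which the tetrad coincides with an inertial frame. The solution with data $u(\bs p)e^{i\bs p\cdot\bs x}$ is therefore an ordinary plane wave, and $\psi_{a_1\ldots a_l}=P_{a_1}\cdots P_{a_l}\psi$ on the slice, with $P^a=(E,\bs p)$. Performing the binomial sum in Eq.~(\ref{rho}) gives
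\begin{equation}\label{kernel}
\langle\bs p'|\delta H|\bs p\rangle=u^\dagger(\bs p')\,\gamma^0Q\Big(\frac{P+P'}2\Big)u(\bs p)\int\frac{d^3x}{(2\pi)^3}(1+\Phi)e^{-i\bs k\cdot\bs x},\qquad \bs k=\bs p'-\bs p.
\end{equation}
The integral contains only $\delta(\bs k)$ and its first derivative. Hence, when the prefactor is expanded at fixed $(\bs p+\bs p')/2$, the terms of order $\bs k^2$ drop out identically. Since $(E+E')/2$ is even in $\bs k$, what remains of the prefactor is $\delta h+k_j(\dpi ju^\dagger Vu-u^\dagger V\dpi ju)/2$. Multiplication by $k_j$ replaces $1+\Phi$ by $-i\partial_j\Phi$ in the integral. Using Eq.~(\ref{du}) as in Eq.~(\ref{piece3}), the exact Weyl symbol of $\delta H$ is
\begin{equation}
(1+\Phi)\delta h+\frac12\{\gP\cdot\bs r,\delta h\}+\gP\cdot\bs\mu[V],
\end{equation}
which proves Eq.~(\ref{uniform}).

\subsection{Nonrelativistic limit}

The nonrelativistic Hamiltonian, to any order and for any $d$, now follows from a Taylor expansion. As an illustration, consider the minimal sector in a uniform field with $\bs\Omega=0$. Write $\delta h=\eta+\bs\zeta\cdot\bs\sigma$, $\tilde H_k=\epsilon_{kln}H_{ln}/2$, and $\tilde g_{ka}=\epsilon_{kln}g_{lna}/2$. Keeping at most two factors of $\bs p$ or $\gP$,
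\begin{subequations}\label{NR}
\begin{equation}
H=\frac12\Big\{1+\Phi,\,m+\frac{\bs p^2}{2m}+\eta+\bs\zeta\cdot\bs\sigma\Big\}
+\frac{\big[(m+\eta)\bs\sigma+\bs\zeta\big]_{\bs p=0}}{4m^2}\cdot(\gP\times\bs p)+\gP\cdot\bs\mu,
\end{equation}
where
\begin{align}
\eta={}&a_0-me_0-mc_{00}+\big(a_j-me_j-mc_{0j}-mc_{j0}\big)\frac{p_j}m-\big(c_{00}\delta_{jl}+2c_{jl}\big)\frac{p_jp_l}{2m},\\
\zeta_k={}&-b_k+md_{k0}+\tilde H_k-m\tilde g_{k0}
+\big[(md_{00}-b_0)\delta_{jk}+md_{kj}-m\tilde g_{kj}+\epsilon_{kjl}(H_{0l}-mg_{0l0})\big]\frac{p_j}m\nonumber\\
&+\big[(b_k-m\tilde g_{k0})\delta_{jl}-(b_l-m\tilde g_{l0}+\tilde H_l-md_{l0}-2md_{0l})\delta_{jk}-2m\epsilon_{kjn}g_{0nl}\big]\frac{p_jp_l}{2m^2},\\
2m\mu_j={}&-(m_5-mf_0-f_kp_k)\sigma_j+\epsilon_{jkl}\big(a_k-mc_{k0}-c_{kn}p_n+e_0p_k\big)\sigma_l\nonumber\\
&-\epsilon_{jkl}(b_k-md_{k0})\frac{p_l}m-H_{0j}+mg_{0j0}+g_{0jk}p_k.\label{muNR}
\end{align}
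\end{subequations}

The terms without $\gP$ agree with the final Hamiltonian of Ref.~\cite{Bonder}, with one exception. There, a group of terms quadratic in the momentum is multiplied by $1+3\Phi$, whereas here every term is multiplied by $1+\Phi$. This difference is not a matter of representation. If $\Phi$ is constant, the four-component Hamiltonian is $1+\Phi$ times the gravity-free one, so its entire spectrum must scale by $1+\Phi$.

The factor $1+3\Phi$ comes from truncating the Foldy--Wouthuysen series. With $H_{\rm e}$ and $H_{\rm o}$ the even and odd perturbations, the terms in question arise from $-[H_{\rm o},[H_{\rm o},H_{\rm e}]]/(8m^2)$, whose numerator scales as $(1+\Phi)^3$. However, the gap between particles and antiparticles is $2m(1+\Phi)$. The compensating factor $(1+\Phi)^{-2}$ is contained in the omitted terms of the series, which are not of higher order in the momentum because $H_{\rm e}$ includes $m\beta\Phi$. The need for care with this power counting in accelerated frames is known from the Lorentz-invariant case \cite{JN}.

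Different factors do appear when space is curved. For $ds^2=-N^2dt^2+\Psi^2d\bs x^2$ one has $\bs\pi=\bs p/\Psi$, so, by Eq.~(\ref{main}), a term of degree $n$ in $E+\delta h$ is multiplied by $N\Psi^{-n}$. In the Schwarzschild spacetime in isotropic coordinates, this factor is
\begin{equation}
\frac{1+\Phi/2}{(1-\Phi/2)^{2n+1}}=1+(n+1)\Phi+O(\Phi^2).
\end{equation}
It depends on $n$ but not on which coefficient is involved.

\subsection{Physical terms}

The terms with derivatives of the background depend on the representation, as they do without Lorentz violation \cite{Obukhov}. A unitary transformation $e^{iS}$ with $S$ linear in the coefficients changes $\delta H$ into $\delta H-\dot S$, where $\dot S=\partial_tS+i[H_0,S]$. Any such generator can be written as $S=\Op(\av Y)$. From Eqs.~(\ref{rules}) and (\ref{H0}), the symbol of $\dot S$ is
\[
N(D_0+v_jD_j)\av Y+NG_j\big(\dpi j\av Y-i[r_j,\av Y]\big),
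\]
and Eq.~(\ref{du}) brings it to the form
\begin{equation}\label{Sdot}
\dot S\simeq\Op\Big(N\Big\langle(D_0+v_jD_j+G_j\dpi j)Y+\frac{G_j}{2E}\{\alpha_j-v_j,Y\}\Big\rangle\Big).
\end{equation}
Two situations are analyzed with this formula.

\subsubsection{Free fall}

If $U=0$, then $\bs G=-E\bs B$, where $\bs B=\bs B_0+v_j\bs B_j$. Choose $Y=i[V,\beta]/(4m)$, so that the symbol of $S$ is
\begin{equation}
s[V]=\frac i{4m}\av{[V,\beta]}=\frac1{2m}\big(\mathcal P\,\bs\sigma\cdot\bs v+\bc V\cdot(\bs v\times\bs\sigma)+\bc E\cdot\bs v\big).
\end{equation}
Let $\nabla_v=\nabla_0+v_j\nabla_j$. Equation (\ref{boost}) implies $(D_0+v_jD_j+G_j\dpi j)V=\nabla_vV+\{\bs B\cdot\bs\alpha,V\}/2$. In addition,
\[
[\{\alpha_j,V\},\beta]-\{\alpha_j,[V,\beta]\}=-2\{V,\beta\alpha_j\}.
\]
The symbol in Eq.~(\ref{Sdot}) is therefore
\begin{equation}
Ns[\nabla_vV]-\frac{iN}{4m}B_j\av{VC_j-C_j^\dagger V},\qquad C_j=\beta\alpha_j-v_j\beta.
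\end{equation}
Using $Eu=h_Du$, and the fact that $(\bs\pi\times\bs\sigma)_j$ anticommutes with $\bs\sigma\cdot\bs\pi$, one obtains
\begin{equation}
(EC_j+m\alpha_j)u=i\beta(\bs\pi\times\bs\Sigma)_ju=iu\,(\bs\pi\times\bs\sigma)_j.
\end{equation}
It follows that
\begin{equation}
\dot S\simeq\Op\Big(Ns[\nabla_vV]+N\bs B\cdot\bs\mu[V]+\frac N{4m}\{\delta h,\bs B\cdot(\bs v\times\bs\sigma)\}\Big).
\end{equation}
The middle term cancels the one containing $\bs G$ in Eq.~(\ref{main}), and the transformed perturbation is
\begin{equation}\label{normal}
\delta H'\simeq\Op\Big(N\delta h+\frac12\{r_j,D_j(N\delta h)\}-\frac N{4m}\{\delta h,\bs B\cdot(\bs v\times\bs\sigma)\}
+N\mu_j[\nabla_jV]-Ns[\nabla_vV]\Big).
\end{equation}
Thus, at this order and for every $d$, the combinations of coefficients that are absent from the gravity-free Hamiltonian $\delta h$ affect a freely falling particle only through their covariant derivatives.

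In the uniform field, $S$ is independent of $\bs x$ and $H_0$ is linear in $\bs x$, so Eqs.~(\ref{Sdot}) and (\ref{normal}) are exact. For covariantly constant coefficients, the result collapses to
\begin{equation}\label{centers}
\delta H'=\frac12\{1+\gP\cdot\bs x_c,\delta h\},\qquad \bs x_c=\bs x-\frac{\bs p\times\bs\sigma}{2m(E+m)}.
\end{equation}
The operators $\bs x+\bs r$ and $\bs x_c$ are, respectively, the center of energy and the covariant center of inertia studied by Pryce \cite{Pryce}. All the gravitational couplings in this case are summarized by one statement: the conventional energy is redshifted at the first point, and the Lorentz-violating energy at the second.

\subsubsection{Particle held at rest}

Consider now a static spacetime with a static tetrad, so that $N^r$, $K_{jk}$, and $\bs R_0$ vanish. Let $U$ and the coefficients be time independent. A particle is in equilibrium where $\bs\pi=0$ and $\bs F=m\bs g$. At that point of phase space $\bs v=\bs G=0$, so the symbol in Eq.~(\ref{Sdot}) vanishes for every time-independent $S$. The value of the symbol of $\delta H$ at equilibrium is therefore the same in all the representations related by such transformations. From Eqs.~(\ref{main}) and (\ref{explicit}), it is
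\begin{equation}\label{rest}
\delta E=N\Big[\mathcal S+\mathcal V_0-\frac{\bc D\cdot\bc E}{2m}+\bs\sigma\cdot\Big(\bc B-\bc A-\frac{\bc D\mathcal P-\bc D\times\bc V}{2m}\Big)\Big]_{P^a=(m,\bs 0)},
\qquad \mathcal D_j=\nabla_j+mg_j\partial_\varepsilon.
\end{equation}
This matrix gives the energy shift and the spin precession of a particle supported by the potential $U$, apart from trap-dependent corrections due to zero-point motion.

The acceleration enters explicitly only through the energy derivative of $Q$. In the minimal sector, it contributes
\begin{equation}\label{restminimal}
\frac N2\big(f_0\,\bs\sigma\cdot\bs g+\epsilon_{jkl}\,\sigma_jc_{k0}\,g_l+g_{0j0}\,g_j\big).
\end{equation}
The similar couplings of $m_5$, $a_j$, and $H_{0j}$ in Eq.~(\ref{muNR}) are canceled by the supporting force. The three terms in Eq.~(\ref{restminimal}) appear at an intermediate stage in Ref.~\cite{Bonder}, where they are then removed by unitary transformations. That step concerns a freely falling particle and covariantly constant coefficients. Equation (\ref{rest}) shows that it does not carry over to a supported particle in a static background.

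\subsection{Consistency checks}

For $Q=0$, Eq.~(\ref{uniform}) reduces to the known Hamiltonian in a noninertial frame \cite{HehlNi,OST11}. For a weak field in isotropic coordinates, $(R_j)_l=-\epsilon_{lkj}\partial_k\Phi$, and Eqs.~(\ref{Op}) and (\ref{H0}) give the spin-orbit term $(2E+m)\,\bs\sigma\cdot(\gP\times\bs p)/[2E(E+m)]$, which describes the relativistic geodetic precession \cite{ST}. Without gravity and for constant coefficients, $\delta H$ is the positive-energy projection $\delta h$, as in Refs.~\cite{KLane,KMewes}.

The momentum-independent part of $\gP\cdot\bs\mu$ in Eq.~(\ref{NR}) agrees with the intermediate results of Ref.~\cite{Bonder} for $f_0$, $c_{j0}$, and $g_{0j0}$. For $m_5$, $a_j$, and $H_{0j}$ it is twice as large. At this order in $\bs p$, the difference equals $\dot S$ with $S=p_j(m_5\sigma_j+H_{0j}-\epsilon_{jkl}a_k\sigma_l)/(4m^2)$, in accordance with the absence of these coefficients from Eq.~(\ref{restminimal}). The derivative terms of Refs.~\cite{KLi2,YeXiao} also depend on the representation and on which components of the coefficients are held constant. A term-by-term comparison with them is not attempted here.

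The general formula can be tested with perturbations whose effect is known beforehand. A constant $Q=\delta m$ must shift the mass in Eq.~(\ref{H0}). Equation (\ref{main}) gives the symbol
\begin{equation}
N\delta m\Big(\frac mE+\frac mE\,\bs g\cdot\bs r+\frac{\bs G\cdot(\bs\pi\times\bs\sigma)}{2E^3}\Big),
\end{equation}
which is indeed $\delta m\,\partial_m(NE-N\bs G\cdot\bs r)$, since $\partial_m\bs r=-\bs\pi\times\bs\sigma/(2E^3)$. Likewise, $\mathcal V_0=\delta U/N$ gives $\delta U+r_j\mathsf e_j\delta U$, which is the variation of Eq.~(\ref{H0}) with respect to $U$. The perturbation $\gamma^0Q=\varepsilon-h_D$ only rescales the action, and it gives $\delta H\simeq0$.

The term containing $\partial_\varepsilon V$ is tested by $c_{0j}=c_{j0}\equiv c_j$ in a static spacetime. This coefficient is equivalent to adding to the metric a shift with tetrad components $2N\bs c$. A particle at rest then follows a congruence with vorticity $\bs\omega=\bs\nabla\times\bs c-\bs g\times\bs c$, and it has the spin-rotation energy $-N\bs\sigma\cdot\bs\omega/2$. It also moves with velocity $2\bs c$ relative to the observers for whom the supporting field is purely electric, which adds the magnetic energy $N\bs\sigma\cdot(\bs c\times\bs F)/m$. With $\bs F=m\bs g$, the sum is
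\begin{equation}
-\frac N2\,\bs\sigma\cdot(\bs\nabla\times\bs c+\bs g\times\bs c).
\end{equation}
This is precisely Eq.~(\ref{rest}) for $\bc V=-\varepsilon\bs c$.

\section{Experimental consequences}\label{experiments}

It was proposed in Ref.~\cite{Bonder} that repeating an experiment at several altitudes could separate coefficients that otherwise appear in a fixed combination. Under the assumptions of that reference, this is not possible. A laboratory at $\bs x_0$ uses the position $\bs x-\bs x_0$ and the proper time $[1+\Phi(\bs x_0)]t$. In these variables its Hamiltonian is again Eq.~(\ref{uniform}) with $\bs\Omega=0$, with $\gP$ replaced by the local acceleration and with the same tetrad components of the coefficients. The powers of $1+\Phi$ that seem to distinguish the coefficients only convert coordinate components into tetrad components, and covariant constancy makes the coordinate components vary with height in just the way that cancels them. Moreover, by Eq.~(\ref{centers}), two sets of covariantly constant coefficients with the same $\delta h$ give unitarily equivalent free-fall dynamics. Comparisons between altitudes are instead sensitive to an actual variation of the coefficients, such as the dependence on the potential constrained in Ref.~\cite{KLi2}.

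The freedom to choose the time dependence of the coefficients in Eq.~(\ref{uniform}) matters in practice. An accelerated observer sees covariantly constant coefficients boosted by a rapidity $|\bs g|t$, so generic backgrounds of this kind are not stationary (see also Ref.~\cite{BNS}). For the terrestrial acceleration, this rapidity reaches unity in about one year. A laboratory on the Earth acquires no such boost relative to the Sun. For long measurements it is more appropriate to use coefficients that are static, up to the usual sidereal and annual motion.

For such coefficients, Eq.~(\ref{rest}) identifies what is measured in searches for a coupling of the form $\bs\sigma\cdot\bs g$. If $\mathcal P=\sum_d\mathcal P^{(d)}\varepsilon^{d-3}$ at $\bs\pi=0$, with constant $\mathcal P^{(d)}$, the locally measured splitting of the spin levels is
\begin{equation}
|\bs g|\,\Big|\sum_d(d-3)\,m^{d-4}\,\mathcal P^{(d)}\Big|.
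\end{equation}
None of these coefficients appears in $\delta h$. On the Earth, $|\bs g|\approx2\times10^{-23}$ eV, while the comagnetometer limit on the neutron spin-gravity energy is $5.3\times10^{-22}$ eV \cite{Zhang}. That measurement does not yet reach values of the sum small enough for first-order perturbation theory, so no bound is claimed here.

Finally, Eq.~(\ref{main}) applies in regimes that the nonrelativistic weak-field Hamiltonians do not cover. These include fast polarized particles, matter near rotating compact objects, and time-dependent geometries. For example, a gravitational wave in transverse-traceless gauge has $K_{jk}=\partial_th^{\rm TT}_{jk}/2$, and Eq.~(\ref{normal}) then contains the coupling $-K_{jk}v_j\{\delta h,(\bs v\times\bs\sigma)_k\}/(4m)$, together with terms involving the derivatives of the coefficients.

\section{Conclusions}\label{conclusions}

The particle Hamiltonian of a Lorentz-violating Dirac spinor has been obtained for operators of arbitrary dimension, for all momenta, and without expanding in the gravitational potentials. It is expressed through two explicit matrices, the gravity-free perturbation $\delta h$ and the dipole $\bs\mu$. In a general spacetime it is complete through first order in derivatives of the background. In a uniform field with uniform coefficients there are no further derivative corrections. This provides the extensions to static spacetimes and nonminimal operators suggested in Ref.~\cite{Bonder}, and it shows that the factor $1+3\Phi$ found there should be $1+\Phi$.

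The analysis also delimits what gravity adds to tests of Lorentz invariance at this order. In free fall, the coefficients that are absent from $\delta h$ act only through their covariant derivatives. For a particle supported in a static field, the observable couplings to the acceleration are fixed by the energy dependence of the Lorentz-violating operators.

Terms quadratic in the coefficients have not been considered. Neither have terms with two derivatives of a general background, such as tidal couplings, for which the expansion of Appendix \ref{symbols} would have to be carried one order further. Including magnetic fields and composite particles would be the next step toward a detailed description of comagnetometer experiments.

\appendix

\section{Notation and conventions}\label{notation}

Units with $\hbar=c=1$ and the signature $(-+++)$ are used. The indices $a,b,c$ are tetrad indices, and $j,k,l,n$ are spatial tetrad indices, which are summed when repeated regardless of their position. The indices $r,s$ label spatial coordinates, $q=\det q_{rs}$, and $e=N\sqrt q$. Braces denote anticommutators.

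The Dirac matrices obey $\{\gamma^a,\gamma^b\}=-2\eta^{ab}$ and are taken in the Dirac representation. Furthermore, $\sigma^{ab}=i[\gamma^a,\gamma^b]/2$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\beta=\gamma^0$, $\alpha_j=\gamma^0\gamma^j$, and $\Sigma_j=\gamma_5\alpha_j$. Direct multiplication gives Eq.~(\ref{spins}) and
\begin{equation}
\av\beta=\frac mE,\qquad \av{\bs\alpha}=\bs v,\qquad \av{\gamma_5}=\bs\sigma\cdot\bs v,\qquad \av{\beta\gamma_5}=0,\qquad \av{\beta\bs\alpha}=i\bs v\times\bs\sigma.
\end{equation}
These relations imply Eq.~(\ref{dh}). Equation (\ref{muV}) follows from them, from $[\gamma_5,\alpha_j]=0$, and from
\begin{align}
[\beta,\alpha_j]&=2\beta\alpha_j,& [\beta\gamma_5,\alpha_j]&=2\beta\Sigma_j,& [\alpha_k,\alpha_j]&=2i\epsilon_{kjl}\Sigma_l,\nonumber\\
[\Sigma_k,\alpha_j]&=2i\epsilon_{kjl}\alpha_l,& [\beta\alpha_k,\alpha_j]&=2\delta_{jk}\beta,& [\beta\Sigma_k,\alpha_j]&=2\delta_{jk}\beta\gamma_5.
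\end{align}

\section{Operator symbols}\label{symbols}

To obtain Eq.~(\ref{Dirac}), multiply $i\nabla_0\psi=(-i\alpha_j\nabla_j+\beta m)\psi$ by $Nq^{1/4}$ and use Eq.~(\ref{nablapsi}). The extrinsic curvature enters through
\[
N\alpha_jK_{jk}\alpha_k=NK_{jj}=q^{-1/2}\big[\partial_tq^{1/2}-\partial_r(q^{1/2}N^r)\big],
\]
which combines with $iND_0$ to give $\mathsf T$. The remaining operator is $q^{1/4}N(-i\alpha_jD_j-i\bs g\cdot\bs\alpha/2+\beta m)q^{-1/4}+U$. It is Hermitian, so the anti-Hermitian terms in its Weyl symbol cancel. What is left is $Nh_D+U-N\{\bs R_j\cdot\bs\Sigma,\alpha_j\}/4$, in agreement with Eq.~(\ref{Op}).

Through first order, the Weyl symbol of a product is the product of the Weyl symbols plus $i/2$ times their Poisson bracket \cite{LF}. By Eq.~(\ref{connection}), the bracket of $\pi_j$ with $\pi_k$ is
\begin{equation}
-p_r[\mathsf e_j,\mathsf e_k]^r=(\bs R_j\times\bs\pi)_k-(\bs R_k\times\bs\pi)_j.
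\end{equation}
Therefore the bracket of $X$ with $Y$ is $\delta_jX\,\dpi jY-\dpi jX\,\delta_jY$, where $\delta_j=\mathsf e_j-(\bs R_j\times\bs\pi)_k\dpi k$. Next, let $\tau_j=\bs R_j\cdot\bs\Sigma/2$. The product of the functions (\ref{Op}) for $X$ and $Y$ exceeds the corresponding function for $XY$ by
\begin{equation}
\frac12\big([\tau_j,X]\,\dpi jY-\dpi jX\,[\tau_j,Y]\big)
\end{equation}
at first order. This term converts $\delta_j$ into $D_j$, which proves Eq.~(\ref{product}).

In the same way, the symbol of $[\mathsf T,\Op(X)]$ is, at first order,
\begin{equation}
iN\mathsf e_0X+ip_r[N\mathsf e_0,\mathsf e_j]^r\,\dpi jX+\frac N2[\bs R_0\cdot\bs\Sigma,X].
\end{equation}
Equation (\ref{connection}) gives $p_r[N\mathsf e_0,\mathsf e_j]^r=-N(\bs R_0\times\bs\pi)_j-NK_{jk}\pi_k$, and Eq.~(\ref{timerule}) follows.

An expectation value is also needed. Let $\chi=q^{1/4}\xi e^{i\theta}$, where $\xi$ and the gradient of $\theta$ vary on the scale of the background. The Weyl operator of a Hermitian function $X$ acts on the amplitude $q^{1/4}\xi$ as $X-i(\partial X/\partial p_r)\partial_r$, plus an anti-Hermitian matrix of first order, plus terms of second order. Taking the real part and including the last term of Eq.~(\ref{Op}),
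\begin{equation}\label{expectation}
(\chi,\Op(X)\chi)\simeq\int d^3x\sqrt q\,\Big(\xi^\dagger X\xi+{\rm Re}\big[\xi^\dagger\dpi jX\,(-iD_j\xi)\big]\Big)_{\pi_j=\mathsf e_j\theta}.
\end{equation}
Since $\xi$ and $\theta$ are arbitrary, such expectation values determine a Hermitian symbol, first at zeroth order and then at first order. The same holds for two-component spinors.

\section{Field redefinitions}\label{redef}

This appendix establishes Eqs.~(\ref{Vhat}) and (\ref{Vsymbol}). Let $\mathsf L=\mathsf T-\Op(Nh_D+U)$, so that the Lorentz-invariant action is $\int dt\,(\chi,\mathsf L\chi)$. Any $i\partial_t\chi$ equals $\mathsf L\chi$ plus terms with only spatial derivatives. By iteration, each $\psi_{a_1\ldots a_l}$ is the sum of a spatial differential operator acting on $\chi$ and a differential operator acting on $\mathsf L\chi$. After integrating by parts,
\begin{equation}
\int d^4x\,e\,\rho=\int dt\,\big[(\chi,\hat V\chi)+(\mathsf L\chi,Z\chi)+(Z\chi,\mathsf L\chi)\big].
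\end{equation}
Here $\hat V$ collects the terms without $\mathsf L\chi$, so it satisfies Eq.~(\ref{Vhat}), and $Z$ is a differential operator linear in the coefficients. The substitution $\chi\to(1+Z)\chi$ cancels the last two terms and leaves $I=\int dt\,(\chi,(\mathsf L-\hat V)\chi)$ to first order. In the minimal sector, $1+Z$ is the redefinition used in Refs.~\cite{BKR,Bonder}.

To evaluate $\hat V$ on particle states, take $\chi=\mathcal W\varphi$, where $\varphi$ is an arbitrary slowly varying amplitude times $e^{i\theta}$ on the slice. Extend $\theta$ and the amplitude to nearby times with the Hamilton--Jacobi and transport equations of $H_0$. Then $\psi=\xi e^{i\theta}$ solves the unperturbed Dirac equation up to terms of second order, so it can be used in Eq.~(\ref{Vhat}). Its local four-momentum has $\pi_j=\mathsf e_j\theta$ and $\varepsilon=-\mathsf e_0\theta-U/N=E$. In what follows $U$ is included in $P_a$ and not in $\nabla_a\xi$.

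Through first order, and with symmetrized indices suppressed,
\begin{equation}
\psi_{a_1\ldots a_l}\simeq e^{i\theta}\Big[P^l\xi-ilP^{l-1}\nabla\xi-\frac i2l(l-1)P^{l-2}(\nabla P)\xi\Big].
\end{equation}
When this is inserted in Eq.~(\ref{rho}), the terms with $\nabla P$ are odd under $l\to n-l$ and cancel. Since the binomial average of $l$ is $n/2$, the remaining terms are
\begin{equation}\label{rhoWKB}
\rho\simeq\xi^\dagger V\xi+{\rm Re}\Big[\xi^\dagger\gamma^0\frac{\partial Q}{\partial P_a}(-i\nabla_a\xi)\Big].
\end{equation}

The squared Dirac equation is $(-\nabla^a\nabla_a+m^2)\psi\simeq-i\bs F\cdot\bs\alpha\,\psi$, the curvature term being of second order. Its first-order part is the usual transport equation (see, e.g., Ref.~\cite{Oancea}),
\begin{equation}
\nabla_0\xi=-v_j\nabla_j\xi+\frac1{2E}\big(\bs F\cdot\bs\alpha-\nabla_aP^a\big)\xi.
\end{equation}
This is substituted into Eq.~(\ref{rhoWKB}), recalling that $\partial/\partial P_0=-\partial_\varepsilon$. The term with $\nabla_aP^a$ is imaginary and drops out. The term with $v_j$ completes the on-shell derivative $\dpi jV$. Hence
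\begin{equation}
\rho\simeq\xi^\dagger V\xi+{\rm Re}\big[\xi^\dagger\dpi jV(-i\nabla_j\xi)\big]+\frac i{4E}F_j\,\xi^\dagger[\partial_\varepsilon V,\alpha_j]\xi.
\end{equation}
Finally, $\nabla_j\xi=D_j\xi+K_{jk}\alpha_k\xi/2$, and the second piece contributes $-iK_{jk}\xi^\dagger[\dpi jV,\alpha_k]\xi/4$. Multiplying by $N\sqrt q$, integrating over the slice, and comparing with Eq.~(\ref{expectation}) shows that both sides of Eq.~(\ref{Vsymbol}) have the same expectation value in all the states $\mathcal W\varphi$ considered. Therefore they yield the same $\mathcal W^\dagger\hat V\mathcal W$ through first order.

\end{document}
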